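\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\DeclareMathOperator{\lk}{link}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\Sm}{Sm}

\title{\bf Lehmer codes by gluing two chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\epigraph{d'entro le leggi trassi il troppo e 'l vano.}{Dante, \emph{Paradiso} VI}

\begin{abstract}
We give a short proof of the theorem of Bolognini and Sentinelli that the Coxeter groups of types $A_n$, $B_n$, $D_n$, $H_3$ and $I_2(m)$ have Lehmer codes, so that the Poincar\'e polynomial of each of their lower Bruhat intervals is the $h$-polynomial of a vertex-decomposable Lehmer complex. The two difficult types, $D_n$ and $H_3$, follow from the same gluing of two chains, which replaces the case-by-case computations of the original proof. We also prove by a direct induction their classification of the Poincar\'e polynomials of smooth Schubert varieties in flag manifolds.
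\end{abstract}

\section{Introduction}

In this paper we simplify the construction of {\em Lehmer codes} for finite Coxeter groups. For a group $W$ with exponents $e_1,\ldots,e_n$, such a code is a bijection
$$L:W\rightarrow \{0,\ldots,e_1\}\times\cdots\times\{0,\ldots,e_n\}$$
whose inverse carries the componentwise order into the Bruhat order. The main theorem of Bolognini and Sentinelli \cite{BS} says that Lehmer codes exist in types $A_n$, $B_n$, $D_n$, $H_3$ and $I_2(m)$, and that they turn every lower Bruhat interval into a multicomplex, and then into a vertex-decomposable simplicial complex whose $h$-polynomial is the rank-generating function of the interval. This is Theorem \ref{main} below. It gives a combinatorial proof, in these types, of the $M$-sequence property which Bj\"orner and Ekedahl \cite[Theorem E]{BE} obtained for Weyl groups by geometry.

The difficulty lies in types $D_n$ and $H_3$, where no maximal parabolic quotient is a chain. As noted in \cite{BS}, the result for the classical groups was anticipated by Stanley \cite[Section 7]{Stanley}. The proof in \cite{BS} for $D_n$ goes through twelve cases of computations with words, a separate verification in $D_4$, and a counting argument for the additivity of lengths. For $H_3$ it uses a different construction, based on generalized quotients and on checks left to the reader. Bishop, Mili\'cevi\'c and Thomas \cite{BMT} later treated types $A_n$ and $B_n$ by normal forms, remarking that their method does not reach $D_n$, and handled $H_3$ by computer. Gaetz and Gao \cite{GG} extended Lehmer codes to rationally smooth intervals, taking the code of \cite{BS} for $D_n$ as an input. Computations show that there is no code in types $F_4$, $H_4$ and $E_6$, see \cite{BMT,SZ}.

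Our proof, in Section \ref{codes}, rests on one observation. In both difficult types there is a parabolic quotient of the form $T\uplus zY'$, where $T$ and $Y'$ are chains, and the parabolic subgroup is a product of chains ending with a chain $Y$. If $YT=RY'$ for a chain $R$ whose maximum is covered by $z$, then
$$Y\,(T\uplus zY')=(R\uplus Yz)\,Y',$$
and $R\uplus Yz$ is again a chain. In type $H_3$ we have $T=Y'$, so we can take $R=Y$. In type $D_n$ the equality $YT=RY'$ holds because both sides are the same parabolic quotient of a symmetric group. No word has to be rewritten, and the additivity of lengths is inherited from the parabolic factorization. For $D_n$ we arrive at the chains of \cite{BS}, so that only the proof is new (Remark \ref{compare}). For $H_3$ we obtain a factorization of the group into three chains.

Sections \ref{Mcomplexes} and \ref{complexes} contain the passage from codes to complexes. The complexes are those of Bj\"orner, Frankl and Stanley \cite{BFS}. The two properties that we need are due to Murai \cite{Murai}, and we include a proof of both by one induction.

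In Section \ref{smooth} we turn to the other principal result of \cite{BS}: the $2^{n-1}$ unimodal permutations of $S_n$ realize, once each, the Poincar\'e polynomials of all smooth permutations. The original argument uses Gasharov's description of the factors of these polynomials \cite{Gasharov}, an inequality for saturated chains in forests, and the codes of $312$-avoiding permutations. We use only Gasharov's recursion, which we prove, and follow the longest decreasing subsequence along it.

\section{Notation and preliminaries}

We write $[n]:=\{1,\ldots,n\}$ and $[n]_q:=1+q+\cdots+q^{n-1}$. The symbol $\uplus$ denotes a disjoint union.

\medskip
{\bf Simplicial complexes and multicomplexes}. For a tuple $a=(a_1,\ldots,a_n)$ of non-negative integers, let $B(a):=\prod_{i=1}^n\{0,\ldots,a_i\}$, with the componentwise order and the rank function $\rho(x):=\sum_i x_i$. A finite {\em multicomplex} is a non-empty order ideal $M$ of some $B(a)$, and its {\em $f$-polynomial} is $\sum_{x\in M}q^{\rho(x)}$.

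Let $\Delta$ be a simplicial complex all of whose facets have $m$ elements. Its {\em $h$-polynomial} is $h_\Delta(q):=\sum_{F\in\Delta}q^{|F|}(1-q)^{m-|F|}$, which equals $1$ for a simplex. For a vertex $v$, put $\del(v):=\{F\in\Delta:v\notin F\}$ and $\lk(v):=\{F\setminus\{v\}:v\in F\in\Delta\}$. We call $v$ a {\em shedding vertex} if all facets of $\del(v)$ have $m$ elements. In this case, separating the faces which contain $v$ from the others gives
\begin{equation}\label{hrec}
h_\Delta(q)=h_{\del(v)}(q)+q\,h_{\lk(v)}(q).
\end{equation}
The complex is {\em vertex-decomposable} if it is a simplex, or if it has a shedding vertex with vertex-decomposable deletion and link. Such complexes are shellable.

\medskip
{\bf Finite Coxeter systems}. Let $(W,S)$ be a finite Coxeter system with identity $e$, length function $\ell$ and Bruhat order $\leq$. Its {\em exponents} are the positive integers determined, up to order, by $\sum_{w\in W}q^{\ell(w)}=\prod_{i=1}^{|S|}[e_i+1]_q$. For $w\in W$ let $h_w(q):=\sum_{v\leq w}q^{\ell(v)}$. For $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let ${}^JW$ be the set of elements with no reduced word beginning with a letter of $J$.

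For non-empty $X,Y\subseteq W$, we write $X*Y$ for the set $XY$ to assert that the map $(x,y)\mapsto xy$ is injective on $X\times Y$ and that $\ell(xy)=\ell(x)+\ell(y)$ for all $x\in X$, $y\in Y$. It is immediate that $*$ is associative and distributes over $\uplus$ on both sides; in each of these rules, one side is defined exactly when the other is.

Besides the orders of the groups, we use only the following textbook facts.
\begin{enumerate}
\item[(C1)] {\em Subword property} \cite[Theorem 2.2.2]{BB}. Fix a reduced word of $w$. Then $v\leq w$ if and only if some subword of it is a reduced word of $v$.
\item[(C2)] {\em Parabolic factorization} \cite[Proposition 2.4.4]{BB}. We have $W=W_J*{}^JW$.
\item[(C3)] {\em Word property} \cite[Theorem 3.3.1]{BB}. A braid move replaces a factor $sts\cdots$ of length $m(s,t)$ by $tst\cdots$. A non-reduced word can be changed by braid moves into a word with two equal consecutive letters. Any two reduced words of an element are connected by braid moves.
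\item[(C4)] {\em Lifting property} \cite[Proposition 2.2.7]{BB}. If $s\in S$, $u\leq w$ and $ws<w$, then $us\leq w$.
\end{enumerate}
A {\em rooted chain} is a set of elements $e=x_0<x_1<\cdots<x_r$ with $\ell(x_j)=j$. For a reduced word $t_1\cdots t_r$, the set of prefixes
$$P(t_1\cdots t_r):=\{e,\ t_1,\ t_1t_2,\ \ldots,\ t_1\cdots t_r\}$$
is a rooted chain.

\subsection{The complex of a multicomplex}\label{Mcomplexes}

For $x\in B(a)$ define
$$F_x:=\{(i,j): i\in[n],\ 0\leq j\leq a_i,\ j\neq x_i\}.$$
For a multicomplex $M\subseteq B(a)$, let $\Delta_a(M)$ be the complex with facets $F_x$, $x\in M$. Up to the names of the vertices, this is the $M$-complex of \cite{BS}, a case of the construction in \cite[Section 5]{BFS}.

\begin{prop}[see \cite{Murai}]\label{VD}
The complex $\Delta_a(M)$ is vertex-decomposable, and its $h$-polynomial is the $f$-polynomial of $M$.
\end{prop}

\begin{proof}
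We use induction on $|M|$. If $|M|=1$, the complex is a simplex. Otherwise choose $i$ such that $x_i>0$ for some $x\in M$, and let $\varepsilon_i$ be the $i$-th unit vector. The sets
$$M_0:=\{x\in M:x_i=0\},\qquad M_1:=\{x-\varepsilon_i:x\in M,\ x_i>0\}$$
are multicomplexes smaller than $M$. The vertex $v:=(i,0)$ lies in $F_x$ exactly when $x_i>0$. Hence, after renaming each $(i,j)$ as $(i,j-1)$, its link is $\Delta_{a-\varepsilon_i}(M_1)$. If $x_i>0$, then $F_x\setminus\{v\}\subseteq F_y$, where $y\in M_0$ is obtained from $x$ by setting the $i$-th coordinate to $0$. So $\del(v)=\Delta_a(M_0)$, and $v$ is a shedding vertex. Both claims follow from the inductive hypothesis and \eqref{hrec}.
\end{proof}

\section{From Lehmer codes to Lehmer complexes}\label{complexes}

In this section we reduce the main theorem to a factorization of the group into chains. Definition \ref{code} and Proposition \ref{interval} come from \cite{BS}, where the principle of Lemma \ref{product} is also used.

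\begin{dfn}\label{code}
Let $a$ be the tuple of exponents of $(W,S)$, in any order. A \emph{Lehmer code} is a bijection $L:W\rightarrow B(a)$ such that $L(u)\leq L(v)$ implies $u\leq v$. For $w\in W$ put $M_w:=\{L(v):v\leq w\}$. The \emph{Lehmer complex} of $[e,w]$ is $\Delta_a(M_w)$.
\end{dfn}

\begin{prop}\label{interval}
For every Lehmer code and every $w\in W$, the set $M_w$ is a multicomplex with $f$-polynomial $h_w(q)$, and $\Delta_a(M_w)$ is vertex-decomposable with $h$-polynomial $h_w(q)$.
\end{prop}

\begin{proof}
The set $M_w$ is an order ideal by the definition of a code. Since $L^{-1}$ is strictly increasing, $\ell(v)\geq\rho(L(v))$ for all $v\in W$. The two sides have the same generating function $\prod_i[a_i+1]_q$ over $W$, hence the same sum, so equality holds for every $v$. Now apply Proposition \ref{VD}.
\end{proof}

\begin{lem}\label{product}
Suppose that $W=X_1*\cdots*X_n$, where $n=|S|$ and the $X_i$ are rooted chains different from $\{e\}$. Then $L(x_1\cdots x_n):=(\ell(x_1),\ldots,\ell(x_n))$, for $x_i\in X_i$, defines a Lehmer code.
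\end{lem}

\begin{proof}
We have $\sum_{w}q^{\ell(w)}=\prod_i[\,|X_i|\,]_q$, so the numbers $a_i:=|X_i|-1$ are the exponents, and $L$ is a bijection onto $B(a)$. If $x_i\leq y_i$ in $X_i$ for all $i$, then $x_1\cdots x_n\leq y_1\cdots y_n$ by (C1), because lengths add in both products.
\end{proof}

We call a factorization as in Lemma \ref{product} a {\em chain factorization}.

\section{Chain factorizations of some finite Coxeter groups}\label{codes}

We need two tools. The first one reads off a parabolic quotient from one or two words. The quotients that we obtain with it are well known; see \cite{Stembridge} for the classical types.

\begin{lem}\label{words}
Let $s\in S$ and $J:=S\setminus\{s\}$. Consider a set of words which is closed under braid moves, and in which every word begins with $s$ and has no two equal consecutive letters. Then these words are reduced and their prefixes lie in ${}^JW$. If the prefixes give $|W|/|W_J|$ distinct elements, they exhaust ${}^JW$.
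\end{lem}

\begin{proof}
By (C3) each word is reduced, and all the reduced words of the element $w$ that it represents begin with $s$. If a prefix had a reduced word beginning with a letter of $J$, so would $w$. The last claim follows from (C2).
\end{proof}

The second tool glues two chains.

\begin{lem}\label{glue}
Let $Y,Y',R$ be rooted chains, and let $Q=T\uplus(\{z\}*Y')$ be a subset of $W$ such that $Y*Q$ is defined. Suppose that $Y*T=R*Y'$ and that $z$ covers $\max R$. Then $X:=R\uplus Yz$ is a rooted chain, and $Y*Q=X*Y'$.
\end{lem}

\begin{proof}
We have
$$Y*Q=(Y*T)\uplus(Y*\{z\}*Y')=(R*Y')\uplus(Y*\{z\}*Y')=X*Y'.$$
Lengths add in $Y*\{z\}$, so by (C1) the set $Yz$ is a saturated chain with minimum $z$. Since $z$ covers $\max R$, this chain continues $R$.
\end{proof}

\subsection{Types $A_n$, $B_n$ and $I_2(m)$}\label{easy}

Number the generators $s_1,\ldots,s_n$ along the Coxeter graph, with the label $4$ or $m$ on the edge between $s_1$ and $s_2$. Let $J:=S\setminus\{s_n\}$. In the three types, respectively, the words
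$$s_n\cdots s_2s_1,\qquad s_n\cdots s_2s_1s_2\cdots s_n,\qquad \underbrace{s_2s_1s_2\cdots}_{m-1}$$
admit no braid move. They have $n+1$, $2n$ and $m$ prefixes, which is the index of $W_J$ in each case. By Lemma \ref{words} these prefixes form ${}^JW$, which is therefore a rooted chain. Starting from $A_1=B_1=P(s_1)$, induction and (C2) give the usual chain factorizations of these groups.

The following identity in type $A_n$ is the key to type $D_n$.

\begin{prop}\label{exchange}
In a Coxeter system of type $A_n$, $n\geq2$, we have
$$P(s_1\cdots s_{n-1})*P(s_n\cdots s_1)=P(s_n\cdots s_2)*P(s_1\cdots s_n).$$
\end{prop}

\begin{proof}
Let $K\subseteq J\subseteq S$. For $u\in W_J$, $v\in{}^JW$ and $s\in K$, (C2) gives $\ell(suv)-\ell(uv)=\ell(su)-\ell(u)$. Hence ${}^KW={}^K(W_J)*{}^JW$. Take $K=\{s_2,\ldots,s_{n-1}\}$. By the description of the quotients of type $A$ above, and its mirror image, the choice $J=K\cup\{s_1\}$ gives the left-hand side and the choice $J=K\cup\{s_n\}$ gives the right-hand side. So both sides are ${}^KW$.
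\end{proof}

\subsection{Type $D_n$}

The group $D_n$, $n\geq 2$, has generators $s_0,s_1,\ldots,s_{n-1}$, where $s_1,\ldots,s_{n-1}$ form a path of type $A_{n-1}$ and $s_0$ is joined only to $s_2$, by a simple edge. Its order is $2^{n-1}n!$, and $D_2=A_1\times A_1$. Put $X_1:=P(s_0)$ and, for $n\geq2$,
$$Y_n:=P(s_1\cdots s_{n-1}),\qquad z_n:=s_n\cdots s_2s_0,\qquad X_n:=P(s_n\cdots s_2)\uplus Y_nz_n.$$

\begin{thm}\label{typeD}
For $n\geq2$, we have a chain factorization $D_n=X_1*\cdots*X_{n-1}*Y_n$.
\end{thm}

\begin{proof}
For $n=2$ this reads $D_2=\{e,s_0\}*\{e,s_1\}$. Assume the result for $n$, and let $W:=D_{n+1}$ and $J:=S\setminus\{s_n\}$, so that $W_J=D_n$. The only braid move available in the words
$$s_n\cdots s_2\,(s_1s_0)\,s_2\cdots s_n,\qquad s_n\cdots s_2\,(s_0s_1)\,s_2\cdots s_n$$
is the commutation of the letters in parentheses, which exchanges them. Their prefixes give two elements of length $n$ and one of every other length from $0$ to $2n$. This makes $2n+2=|W|/|W_J|$ elements, so Lemma \ref{words} yields
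$${}^JW=P(s_n\cdots s_1)\uplus(\{z_n\}*Y_{n+1}).$$
Apply Lemma \ref{glue} with $Q={}^JW$, $Y=Y_n\subseteq W_J$, $Y'=Y_{n+1}$, $T=P(s_n\cdots s_1)$ and $R=P(s_n\cdots s_2)$. The equality $Y*T=R*Y'$ is Proposition \ref{exchange}, and $z_n=(\max R)s_0$ covers $\max R$. Thus $X_n$ is a rooted chain and
$$D_{n+1}=D_n*{}^JW=X_1*\cdots*X_{n-1}*Y_n*{}^JW=X_1*\cdots*X_{n-1}*X_n*Y_{n+1}.\qedhere$$
\end{proof}

\begin{oss}\label{compare}
For $1\leq j\leq n-1$ one has $s_1\cdots s_jz_n=(s_n\cdots s_3s_1s_2s_0)(s_3\cdots s_{j+1})$. So, after exchanging $s_0$ and $s_1$, our chains and our code are those of \cite{BS}. There the upper half of $X_n$ is written in the second form, and the equality $Y_n\cdot{}^JW=X_nY_{n+1}$ is checked case by case. Writing the upper half as $Y_nz_n$ is what makes the cases unnecessary.
\end{oss}

\subsection{Type $H_3$}

Let $m(s_1,s_2)=5$, $m(s_2,s_3)=3$ and $m(s_1,s_3)=2$. The group has order $120$. Put
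$$Y:=P(s_2s_1s_2s_1),\qquad z:=s_3s_2s_1s_2s_1,\qquad Y':=P(s_3s_2s_1s_2s_3).$$

\begin{thm}\label{typeH}
We have a chain factorization $H_3=P(s_1)*(Y\uplus Yz)*Y'$.
\end{thm}

\begin{proof}
Let $J:=\{s_1,s_2\}$. By Section \ref{easy}, $W_J=P(s_1)*Y$. The only braid move available in the words
$$s_3s_2s_1s_2\,(s_3s_1)\,s_2s_1s_2s_3,\qquad s_3s_2s_1s_2\,(s_1s_3)\,s_2s_1s_2s_3$$
is again the commutation in parentheses. Their prefixes give two elements of length $5$ and one of every other length from $0$ to $10$, that is, $12=120/10$ elements. By Lemma \ref{words}, ${}^JW=Y'\uplus(\{z\}*Y')$. Since $z=s_3(\max Y)$ covers $\max Y$, Lemma \ref{glue} applies with $Q={}^JW$, $T=Y'$ and $R=Y$. The result follows from (C2).
\end{proof}

We can now conclude.

\begin{thm}\label{main}
Let $(W,S)$ be a finite Coxeter system whose irreducible components are of types $A_n$, $B_n$, $D_n$, $H_3$ or $I_2(m)$. Then $W$ has a chain factorization, and hence a Lehmer code. For every $w\in W$, the polynomial $h_w(q)$ is the $f$-polynomial of the multicomplex $M_w$ and the $h$-polynomial of the Lehmer complex of $[e,w]$, and this complex is vertex-decomposable.
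\end{thm}

\begin{proof}
Concatenate the chain factorizations of the components, given by Section \ref{easy} and Theorems \ref{typeD} and \ref{typeH}. Then apply Lemma \ref{product} and Proposition \ref{interval}.
\end{proof}

\begin{oss}
The multicomplex $M_w$ is the union of the boxes $B(x)$ over its maximal elements $x$, and $B(x)\cap B(y)=B(x\wedge y)$. As in \cite{BS}, inclusion--exclusion then gives
$$h_w(q)=\sum_{\varnothing\neq A\subseteq\max M_w}(-1)^{|A|+1}\prod_{i=1}^{|S|}\Big[1+\min_{x\in A}x_i\Big]_q.$$
\end{oss}

\section{Smooth permutations and unimodal permutations}\label{smooth}

We write permutations in one-line notation; right multiplication by $s_i$ exchanges the entries in positions $i$ and $i+1$. Let $\Sm_n$ be the set of permutations in $S_n$ avoiding $3412$ and $4231$, which index the smooth Schubert varieties \cite{LS}. Let $U_n$ be the set of {\em unimodal} permutations, those which increase up to the entry $n$ and then decrease. Subsequences of a unimodal sequence are unimodal, so $U_n\subseteq\Sm_n$.

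For $w\in S_n$, the {\em tail} of $w$ is the sequence of its entries from $n$ to the end. We denote its length by $t(w)$, and we let $w'\in S_{n-1}\subseteq S_n$ be obtained from $w$ by deleting $n$. The next two lemmas are due to Gasharov \cite{Gasharov}, see also \cite{OPY}. The proof of the second is the usual argument for Billey--Postnikov decompositions \cite{BP}.

\begin{lem}\label{tail}
If $w\in\Sm_n$, then $w$ or $w^{-1}$ has a decreasing tail.
\end{lem}

\begin{proof}
Suppose not, and let $c:=w(n)$. The failure for $w$ gives entries $a<b$ which occur in this order to the right of $n$. The failure for $w^{-1}$ gives entries $a'<b'$, with $a'\geq c$, which occur in this order in $w$. Neither $a$ nor $a'$ is the last entry $c$. Then $a<c$, since otherwise $n,a,b,c$ is a pattern $4231$. Also $a'$ is to the left of $n$, since otherwise $n,a',b',c$ is a pattern $4231$. But now $a',n,a,c$ is a pattern $3412$.
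\end{proof}

\begin{lem}\label{recursion}
If $n\geq2$ and $w\in S_n$ has a decreasing tail, then $h_w(q)=[t(w)]_q\,h_{w'}(q)$.
\end{lem}

\begin{proof}
Let $d:=w^{-1}(n)$; we may assume $d<n$. Put $c:=s_{n-1}\cdots s_d$, $C:=P(s_{n-1}\cdots s_d)$ and $I:=\{s_d,\ldots,s_{n-2}\}$, so that $w=w'c$ and $|C|=t(w)$. It suffices to show that $[e,w]=[e,w']*C$. The product is defined by (C2) and Section \ref{easy}, and it lies in $[e,w]$ by (C1).

Conversely, by (C1) any $v\leq w$ equals $uy$, with $u\leq w'$ and $y\in W_{I\cup\{s_{n-1}\}}=W_I*C$. Since the tail decreases, $w's<w'$ for all $s\in I$. Hence $uW_I\subseteq[e,w']$ by (C4), and $v\in[e,w']C$.
\end{proof}

Let $G_n$ be the set of the $2^{n-1}$ sequences $g=(g_1,\ldots,g_n)$ with $g_1=1$ and $g_{k+1}-g_k\in\{0,1\}$ for all $k$. Put $[g]_q:=\prod_k[g_k]_q$.

\begin{thm}
For every $n\geq1$,
$$\{h_w(q):w\in\Sm_n\}=\{[g]_q:g\in G_n\}=\{h_u(q):u\in U_n\},$$
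and this set has $2^{n-1}=|U_n|$ elements.
\end{thm}

\begin{proof}
Let $r(w)$ be the maximal length of a decreasing subsequence of $w$. We show by induction that, for $w\in\Sm_n$, we have $h_w(q)=[g]_q$ for some $g\in G_n$ with $g_n=r(w)$. The case $n=1$ is clear. Smoothness, $h_w(q)$ and $r(w)$ are unchanged by inverting $w$, so by Lemma \ref{tail} we may assume that the tail of $w$ decreases. Then
$$t(w)\leq r(w')+1,\qquad r(w)=\max\{r(w'),t(w)\}.$$
The permutation $w'$ is smooth, and the values in its sequence are exactly $1,\ldots,r(w')$. Inserting $t(w)$ in this sequence, in increasing order, thus gives an element $g\in G_n$ with $g_n=r(w)$. By Lemma \ref{recursion}, $h_w(q)=[g]_q$.

Next, a permutation $u\in U_n$ is obtained from $u'\in U_{n-1}$ by placing $n$ immediately after or immediately before $n-1$, and both choices are always allowed. They give $t(u)=t(u')$ and $t(u)=t(u')+1$, respectively. So recording the successive tail lengths is a bijection $u\mapsto g$ from $U_n$ to $G_n$, and $h_u(q)=[g]_q$ by Lemma \ref{recursion}. Since $U_n\subseteq\Sm_n$, the three sets coincide.

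Finally, $[g]_q$ determines $g$. Indeed, if $[g]_q\neq1$, then $g_n$ is the largest order of a root of unity among its zeros, and we can divide by $[g_n]_q$ and repeat.
\end{proof}

\begin{oss}
The absence of gaps among the factors of $h_w(q)$ can also be deduced from their description by chordal graphs, due to Oh, Postnikov and Yoo \cite{OPY}.
\end{oss}

\end{document}
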